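\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\setminus}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Left-orderability by the pigeonhole principle]{From circular orderings to left orderings by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bell, Clay and Ghaswala showed that the left-orderable groups are exactly those whose product with every finite cyclic group is circularly-orderable. We give a short proof that uses only the definitions, the pigeonhole principle and compactness. The proof is quantitative: one circular ordering of $G \times \ZZ/n\ZZ$, with $n=(4^k)!$, is enough to assign consistent signs to any symmetric set of $k$ nontrivial elements of $G$.
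\end{abstract}

\maketitle

\section{Introduction}

A \emph{left ordering} of a group $G$ is a strict total ordering preserved by left multiplication. To give one is to give its \emph{positive cone}, a subsemigroup $P$ with $G \sm \{\id\} = P \sqcup P^{-1}$. A \emph{circular ordering} is the analogous structure in which the elements are arranged around a circle (see Section \ref{background}). The two notions are tied together by the following criterion, of which this note gives an elementary proof.

\begin{theorem}[Bell--Clay--Ghaswala {\cite[Theorem 1.1]{BCG}}]
\label{main theorem}
For any group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is left-orderable.
\item[(ii)] $G \times \ZZ/n\ZZ$ is circularly-orderable for every $n \geq 2$.
\end{enumerate}
\end{theorem}

The difficulty is to deduce (i) from (ii). The proof in \cite{BCG} passes to $G \times \QQ/\ZZ$, forms a left-ordered central extension, and identifies the preimage of $\QQ/\ZZ$ with $\QQ$. It then applies Tararin's theorem that a normal copy of $\QQ$ in a left-orderable group is relatively convex. The proof of that theorem in turn requires a study of cofinal and infinitesimal elements, the existence of a maximal relatively convex subgroup, and the classification of left-orderable groups with no proper nontrivial relatively convex subgroup \cite[Proposition 5.1.9]{KM96}.

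Our argument uses neither central extensions nor convex subgroups. The factor $\ZZ/n\ZZ$ cuts a circular ordering of $G \times \ZZ/n\ZZ$ into $n$ arcs, and we label each nontrivial element of $G$ by the number of its arc. The labels add modulo $n$, up to a carry of $0$ or $1$. If $n$ is divisible enough, then on a given finite set the pigeonhole principle makes all of the labels small modulo some divisor of $n$. The congruences then become equations between integers, and the signs of these integers tell us which elements to call positive.

The closest earlier work is that of Clay and Ghaswala \cite[Theorem 1.3]{CG}, who prove that $G \times \ZZ/n\ZZ$ is circularly-orderable exactly when some circular ordering of $G$ has Euler class divisible by $n$. Our labelling (Lemma \ref{labels}) is a concrete form of one direction of their result, proved here directly, and the estimate on the carry is the one familiar from rotation numbers \cite{Ghys01}. In \cite{CG} the ordering of $G$ varies with $n$, and the passage to a left ordering is made by quoting Theorem \ref{main theorem}. Our contribution is to make this passage by Dirichlet's simultaneous approximation argument. The use of that argument to turn congruences into equations is known in additive combinatorics as rectification \cite{BLR98}.

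\subsection{Organization.} Section \ref{background} recalls standard facts about circular orderings and positive cones, with their proofs. Theorem \ref{main theorem} is proved in Section \ref{main section}. The only result used without proof is Tychonoff's theorem, in the form that $\{0,1\}^S$ is compact for every set $S$.

\section{Background}
\label{background}

A \emph{circular ordering} of a group $\Gamma$ is a map $c:\Gamma^3 \to \{0,\pm 1\}$ such that, for all $w,x,y,u \in \Gamma$,
\begin{enumerate}
\item[(C1)] $c(x,y,u)=0$ exactly when two of $x,y,u$ coincide;
\item[(C2)] $c(x,y,u) = c(w,x,y) + c(w,y,u) - c(w,x,u)$;
\item[(C3)] $c(wx,wy,wu) = c(x,y,u)$.
\end{enumerate}

\subsection{Cutting the circle}
\label{cutting}
Conditions (C1) and (C2) say that $c$ is a total ordering closed up into a circle. Indeed, a total ordering $<$ of the set $\Gamma$ gives a map satisfying both, namely
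\[
c(x,y,u)=s(x,y)+s(y,u)-s(x,u),
\]
where $s(x,y)$ is $1$, $0$ or $-1$ according as $x<y$, $x=y$ or $x>y$. This map is $1$ precisely on the cyclic permutations of increasing triples.

Conversely, suppose $c$ satisfies (C1) and (C2). Taking $w=y$, and then $u=x$, in (C2) shows that $c$ is alternating. Declare $\id$ to be least, and for $x,y \neq \id$ write $x<y$ when $c(\id,x,y)=1$. If $\id<x<y<u$, then (C2) reads $c(x,y,u)=2-c(\id,x,u)$, which forces $x<u$ and $c(x,y,u)=1$. So $<$ is a total ordering that closes up to $c$. We say it is obtained by \emph{cutting at $\id$}; it need not be left-invariant.

For $x \neq y$, the \emph{arc} from $x$ to $y$ is $A(x,y)=\{u \mid c(x,u,y)=1\}$. If $x<y$, then
\[
A(x,y)=\{u \mid x<u<y\} \quad\text{and}\quad A(y,x)=\{u \mid u>y \text{ or } u<x\}.
\]
Condition (C3) says that $wA(x,y)=A(wx,wy)$.

\subsection{Cones on finite sets}
Call $F \subset G \sm \{\id\}$ \emph{symmetric} if $F=F^{-1}$. A \emph{cone on $F$} is a subset $P \subset F$ with
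\[
F = P \sqcup P^{-1} \quad\text{and}\quad (P\cdot P) \cap F \subset P.
\]
The next lemma is a form of the classical semigroup criterion for left-orderability; see \cite{Conrad59} and \cite[Chapter 1]{CR16}.

\begin{lemma}
\label{compactness}
If every finite symmetric subset of $G \sm \{\id\}$ carries a cone, then $G$ is left-orderable.
\end{lemma}
\begin{proof}
For each such subset $F$, let $X_F$ be the set of all $P \subset G \sm \{\id\}$ for which $P \cap F$ is a cone on $F$. The sets $X_F$ are nonempty and closed in the compact space $\{0,1\}^{G \sm \{\id\}}$, and $X_{F \cup F'} \subset X_F \cap X_{F'}$. Hence some $P$ lies in all of them, and it satisfies $G \sm \{\id\} = P \sqcup P^{-1}$. In particular, if $g,h \in P$ then $gh \neq \id$, and choosing $F$ to contain $g$, $h$ and $gh$ gives $gh \in P$. Thus $P$ is a positive cone.
\end{proof}

\section{Building cones from circular orderings}
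\label{main section}

\subsection{Preliminary results}
We begin by labelling the nontrivial elements of $G$.

\begin{lemma}
\label{labels}
Suppose that $n \geq 3$ and that $G \times \ZZ/n\ZZ$ is circularly-orderable. Then there is a function $a: G \sm \{\id\} \to \ZZ$ such that, for all $g,h \in G \sm \{\id\}$,
\begin{align}
a(g)+a(g^{-1}) &\equiv -1 \pmod n, \label{inverse}\\
a(gh)-a(g)-a(h) &\equiv 0 \text{ or } 1 \pmod n \qquad \text{if } gh \neq \id. \label{product}
\end{align}
\end{lemma}
\begin{proof}
Write the product multiplicatively as $\Gamma = G \times C$, so that $C$ is central of order $n$ and $G \cap C=\{\id\}$. Cut a circular ordering of $\Gamma$ at $\id$, list $C$ as $\id=u_0<u_1<\dots<u_{n-1}$, and put $u_n=\id$. Set $z=u_1$ and $I=A(\id,z)$. Since $I$ misses $C$, so does $u_iI=A(u_i,u_iz)$, and therefore $u_iz=u_{i+1}$. Thus $u_i=z^i$, and the arcs $I, zI, \dots, z^{n-1}I$ partition $\Gamma \sm C$. For $g \in G \sm \{\id\}$, define $a(g) \in \{0,\dots,n-1\}$ by $g \in z^{a(g)}I$.

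Now write $g=z^{a(g)}x$ and $h=z^{a(h)}y$ with $x,y \in I$, so that
\[
gh=z^{a(g)+a(h)}xy.
\]
Since $xz=zx \in zI$, we have $\id<x<z<xz<z^2$. Since $xy \in xI=A(x,xz)$, it follows that $\id<xy<z^2$, that is,
\[
xy \in I \cup \{z\} \cup zI.
\]
If $gh=\id$ then $xy \in C$, so $xy=z$, which gives \eqref{inverse}. If $gh \neq \id$ then $xy \notin C$, so $xy$ lies in $I$ or $zI$, which gives \eqref{product}.
\end{proof}

Next, Dirichlet's argument makes finitely many labels small, at the cost of replacing $n$ by a divisor.

\begin{lemma}
\label{pigeonhole}
Let $k \geq 1$ and $n=(4^k)!$. For any integers $a_1,\dots,a_k$, there are a divisor $m \geq 4$ of $n$ and integers $b_i \equiv a_i \pmod m$ such that $|b_i|<m/4$ for all $i$.
\end{lemma}
\begin{proof}
Divide $[0,1)^k$ into $4^k$ half-open cubes of side $1/4$. Two of the points $\frac tn(a_1,\dots,a_k)$, for $t=0,1,\dots,4^k$, fall in the same cube when reduced modulo $\ZZ^k$. Subtracting them, we obtain an integer $q$ with $1 \leq q \leq 4^k$ and integers $p_i$ with $|qa_i/n-p_i|<1/4$. Set $m=n/q$, which is an integer and is at least $(4^k-1)! > 4$, and set $b_i=a_i-mp_i$.
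\end{proof}

\subsection{The main theorem}
Together, the two lemmas give a finite version of the difficult implication.

\begin{proposition}
\label{finite version}
Let $F \subset G \sm \{\id\}$ be a symmetric set with $k \geq 1$ elements, and let $n=(4^k)!$. If $G \times \ZZ/n\ZZ$ is circularly-orderable, then $F$ carries a cone.
\end{proposition}
\begin{proof}
Take $a$ from Lemma \ref{labels}. By Lemma \ref{pigeonhole} there are a divisor $m \geq 4$ of $n$ and a function $b:F \to \ZZ$ with $b(g) \equiv a(g) \pmod m$ and $|b(g)|<m/4$ for all $g \in F$. As $m$ divides $n$, the congruences \eqref{inverse} and \eqref{product} hold modulo $m$ with $b$ in place of $a$, whenever the elements involved lie in $F$. The two sides of each of these congruences differ by less than $3m/4+1 \leq m$, so they are equal. Hence
\[
b(g)+b(g^{-1})=-1 \quad \text{for } g \in F, \qquad b(gh) \geq b(g)+b(h) \quad \text{for } g,h,gh \in F.
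\]
Let $P=\{g \in F \mid b(g) \geq 0\}$. Of two integers with sum $-1$ exactly one is nonnegative, so $F=P \sqcup P^{-1}$. The inequality gives $(P \cdot P) \cap F \subset P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
If (ii) holds, then every finite symmetric subset of $G \sm \{\id\}$ carries a cone by Proposition \ref{finite version}, so $G$ is left-orderable by Lemma \ref{compactness}.

The converse is the usual lexicographic construction. Given a left ordering of $G$, totally order $G \times \ZZ/n\ZZ$ by placing the blocks $G \times \{0\}, \dots, G \times \{n-1\}$ one after another, each ordered as $G$ is. Close this ordering up to a map $c$ as in Section \ref{cutting}. Left multiplication by $G$ preserves the total ordering. Multiplication by $(\id,1)$ carries each block to the next and the last to the first, preserving the order within blocks, so it takes increasing triples to cyclic permutations of increasing triples. Both therefore preserve $c$, and $c$ is a circular ordering.
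\end{proof}

\begin{remark}
In \cite{BCG}, the set of $n \geq 2$ for which $G \times \ZZ/n\ZZ$ has no circular ordering is called the \emph{obstruction spectrum} of $G$. Theorem \ref{main theorem} says that this set is nonempty when $G$ is not left-orderable, and Proposition \ref{finite version} exhibits an element of it: if some symmetric set of $k$ nontrivial elements carries no cone, then the obstruction spectrum contains $(4^k)!$.
\end{remark}

\end{document}
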